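# Rieder's saddle point theorem without local asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieder showed that the asymptotic problem of testing one convex set of tangents against another has a saddle point at a closest pair of tangents. His proof rests on local asymptotic normality, contiguity, Le Cam's third lemma and an asymptotic Neyman–Pearson theorem. We give a one-page proof that uses none of these. The limiting power of any test is a Lipschitz function of the tangent, so it suffices to treat exponential tilts by bounded functions. For these, score tests are exact likelihood ratio tests. The proof also removes the closedness assumptions from the maximin statement.

## 1. The theorem

Let $P$ be a probability on an arbitrary measurable space $\Omega$. Write $Qf=\int f\,dQ$, and let $H=\{g\in L_2(P):Pg=0\}$. A sequence of probabilities $(Q_n)$ has **tangent** $g\in H$ if
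$$
\sqrt n\,\bigl(\sqrt{dQ_n}-\sqrt{dP}\bigr)\longrightarrow \tfrac12\, g\sqrt{dP}\qquad\text{in }L_2 . \tag{1}
$$
Densities are taken with respect to any $\sigma$-finite measure dominating the countably many laws involved. We do not assume $Q_n\ll P$.

Every $g\in H$ is a tangent: take the $P$-density proportional to $(1+g/(2\sqrt n))^2$ and use dominated convergence. For each $g$, fix an *arbitrary* sequence $(P_{n,g})$ with tangent $g$.

A **test** is a sequence $\delta=(\delta_n)$ of measurable maps $\delta_n:\Omega^n\to[0,1]$. Its upper and lower limiting powers are
$$
\overline\beta_\delta(g)=\limsup_n P_{n,g}^n\delta_n,\qquad
\underline\beta_\delta(g)=\liminf_n P_{n,g}^n\delta_n .
$$
We write $\beta_\delta$ when they agree. Let $\Phi$ be the standard normal distribution function, fix $\alpha=\Phi(-u)\in(0,1)$, and put
$$
S_n(f)=n^{-1/2}\sum_{i=1}^n f(x_i).
$$

Let $G_0,G_1\subset H$ be nonempty convex sets at distance $\Delta>0$. The maximin problem is to maximize $\inf_{G_1}\underline\beta_\delta$ among tests of **level** $\alpha$, meaning $\sup_{G_0}\overline\beta_\delta\le\alpha$.

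The closure of $G_1-G_0$ has a unique element $d$ of least norm, and $\|d\|=\Delta$. Indeed, by convexity and the parallelogram law, every minimizing sequence satisfies
$$
\|y_j-y_k\|^2\le 2\|y_j\|^2+2\|y_k\|^2-4\Delta^2\to0 .
$$
Define
$$
f^*=d/\Delta,\qquad m=\sup_{g\in G_0}\langle f^*,g\rangle,\qquad
\delta_n^*=\mathbf 1\{S_n(f^*)>m+u\}.
$$

**Theorem.**

**(a)** *The test $\delta^*$ has level $\alpha$, and $\inf_{G_1}\beta_{\delta^*}=\Phi(\Delta-u)$. Every test $\delta$ of level $\alpha$ satisfies $\inf_{G_1}\overline\beta_\delta\le\Phi(\Delta-u)$. In particular, $\delta^*$ is maximin.*

**(b)** *Suppose $d=q_1-q_0$ with $q_i\in G_i$. Then $\langle f^*,q_0\rangle=m$ and $\langle f^*,q_1\rangle=m+\Delta$, and there is a saddle point at $(q_0,q_1)$. That is, for all $g_i\in G_i$ and all tests $\delta$ with $\overline\beta_\delta(q_0)\le\alpha$,*
$$
\beta_{\delta^*}(g_0)\le\beta_{\delta^*}(q_0)=\alpha,\qquad
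\overline\beta_\delta(q_1)\le\beta_{\delta^*}(q_1)=\Phi(\Delta-u)\le\beta_{\delta^*}(g_1).
$$

Rieder assumes that $G_0$ and $G_1$ are disjoint, closed and convex, and that $G_1-G_0$ is closed. Then $\Delta>0$, part (b) applies, and $\delta^*$ is his test $\delta_q$. So the theorem contains his main testing result [1, Theorem 8.1] in full, together with his Corollary 8.2.

## 2. Earlier proofs and what is new

The only earlier proof I know is Rieder's. It is the one he refers to in his 2013 lectures [3, §3.4]. It is short on the page because it imports four results:

1. **Local asymptotic normality (LAN)** under (1). Its proof expands the logarithm of the likelihood ratio. It has to control the singular parts, and the sum, the sum of squares and the maximum of a triangular array. See [6, Theorem 7.2], or Pollard's streamlined treatment [7].
2. **Contiguity**, obtained from LAN, the central limit theorem and Le Cam's first lemma [6, Lemma 6.4].
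3. **Le Cam's third lemma** [2, Corollary 2.2.6], which gives the power of a score test.
4. **The asymptotic Neyman–Pearson theorem** [2, Corollary 3.4.2], which bounds the power of all other tests.

The related results for tangent spaces [6, Theorem 25.44 and Lemma 25.45] and tangent cones [4, Theorem 2.1] also go through LAN. So do recent derivations of local power, such as [12, Lemma 5].

**What is new is a proof that bypasses all four results.** It consists of a Cauchy–Schwarz estimate, the usual characteristic function proof of the central limit theorem, and a one-line finite-sample Neyman–Pearson inequality. There is no stochastic remainder term. Beyond basic integration theory, it quotes only Lévy's continuity theorem: pointwise convergence of characteristic functions to that of a law implies weak convergence to that law. Dropping the closedness assumptions in (a) is a small additional gain.

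The ingredients are classical:

- The product bound for Hellinger distance goes back to Kakutani and Le Cam.
- Bounded exponential tilts are standard submodels [6, Example 25.16].
- Approximation by exponential families is due to Le Cam [8], and was applied to testing by Johnson and Roussas; see [9]. There it is *deduced from* LAN. Here it comes directly from (1) and replaces LAN.
- The geometric Step 4 is Rieder's, and has a Gaussian antecedent in Burnashev [10].

Statements (2) and (3) below are also known. The contribution is this way of proving them, which I have not found in the literature.

## 3. Proof of the theorem

### Step 1. Limiting power is Lipschitz in the tangent

Let $(Q_n)$ and $(R_n)$ have tangents $g$ and $h$. Put $\rho_n=\int\sqrt{dQ_n\,dR_n}\in[0,1]$. Let $a,b$ be the square root densities of $Q_n^n,R_n^n$, so that $\int ab=\rho_n^n$. For any test $\delta$, Cauchy–Schwarz gives
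$$
\begin{aligned}
|Q_n^n\delta_n-R_n^n\delta_n|^2
&\le\Bigl(\int|a-b|\,(a+b)\Bigr)^2\le4\int(a-b)^2=8(1-\rho_n^n)\\
&\le 8n(1-\rho_n)=4n\int\bigl(\sqrt{dQ_n}-\sqrt{dR_n}\bigr)^2\longrightarrow\|g-h\|^2 .
\end{aligned}
$$
Hence $\overline\beta_\delta$ and $\underline\beta_\delta$ are 1-Lipschitz on $H$. The case $g=h$ shows that they do not depend on the choice of the sequences $(P_{n,g})$.

Bounded functions are dense in $H$, by truncating and recentering. For bounded $g$ we now choose
$$
dP_{n,g}=\frac{e^{g/\sqrt n}}{P e^{g/\sqrt n}}\,dP .
$$
This choice is allowed, because the square root of this density is $1+g/(2\sqrt n)+O(1/n)$ uniformly on $\Omega$.

### Step 2. The power of a score test

*If $f\in H$, $\|f\|=1$ and $c\in\mathbb R$, then the test $\varphi_n=\mathbf 1\{S_n(f)>c\}$ satisfies*
$$
\beta_\varphi(g)=\Phi(\langle f,g\rangle-c)\qquad\text{for all }g\in H. \tag{2}
$$

By Step 1 we may assume that $g$ is bounded. For real $t$ put $w=g+itf$. Since $\operatorname{Re}w$ is bounded, $n(e^{w/\sqrt n}-1-w/\sqrt n)$ is dominated by a constant times $|w|^2$. It tends pointwise to $w^2/2$, and $Pw=0$. Therefore $(Pe^{w/\sqrt n})^n\to\exp(\tfrac12P[w^2])$. Dividing by the case $t=0$ gives
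$$
P_{n,g}^n\,e^{itS_n(f)}
=\frac{\bigl(Pe^{(g+itf)/\sqrt n}\bigr)^n}{\bigl(Pe^{g/\sqrt n}\bigr)^n}
\longrightarrow e^{it\langle f,g\rangle-t^2/2}.
$$
So $S_n(f)$ converges in law to $N(\langle f,g\rangle,1)$, which proves (2).

### Step 3. No test does better

*For every test $\delta$, all $g,h\in H$ and all $z\in\mathbb R$,*
$$
\overline\beta_\delta(g)\le\Phi(z)\quad\Longrightarrow\quad
\overline\beta_\delta(h)\le\Phi(z+\|h-g\|). \tag{3}
$$

Suppose not. After increasing $z$ slightly, we have
$$
\overline\beta_\delta(g)<\Phi(z),\qquad \overline\beta_\delta(h)>\Phi(z+\|h-g\|).
$$
By Step 1 these strict inequalities survive small changes of $g$ and $h$, so we may assume that both are bounded. Necessarily $g\neq h$. Put
$$
f=\frac{h-g}{\|h-g\|},\qquad \varphi_n=\mathbf 1\{S_n(f)>\langle f,g\rangle-z\}.
$$
By (2), $\beta_\varphi(g)=\Phi(z)$ and $\beta_\varphi(h)=\Phi(z+\|h-g\|)$. Hence, for some $n$,
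$$
P_{n,g}^n(\delta_n-\varphi_n)<0<P_{n,h}^n(\delta_n-\varphi_n).
$$
But $L=dP_{n,h}^n/dP_{n,g}^n$ is *exactly* a positive constant times $e^{\|h-g\|S_n(f)}$. So $\varphi_n=\mathbf 1\{L>k\}$ for some $k>0$, and $(\delta_n-\varphi_n)(L-k)\le0$ pointwise. Integrating against $P_{n,g}^n$ gives
$$
P_{n,h}^n(\delta_n-\varphi_n)\le k\,P_{n,g}^n(\delta_n-\varphi_n),
$$
a contradiction.

### Step 4. Geometry

Let $y\in G_1-G_0$. By convexity, $\|d+t(y-d)\|^2\ge\|d\|^2$ for $0\le t\le1$. Differentiating at $t=0$ gives $\langle f^*,y\rangle\ge\Delta$. Thus $m$ is finite, and
$$
\langle f^*,g_0\rangle\le m,\qquad \langle f^*,g_1\rangle\ge m+\Delta
\qquad(g_i\in G_i). \tag{4}
$$
By (2), $\beta_{\delta^*}(g)=\Phi(\langle f^*,g\rangle-m-u)$. This is at most $\alpha$ on $G_0$ and at least $\Phi(\Delta-u)$ on $G_1$.

If $\delta$ has level $\alpha$, then (3) gives $\overline\beta_\delta(g_1)\le\Phi(\|g_1-g_0\|-u)$ for all $g_i\in G_i$. Taking the infimum proves (a).

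If $d=q_1-q_0$, then $\langle f^*,q_1-q_0\rangle=\Delta$, so both inequalities in (4) are equalities at $(q_0,q_1)$. Together with (3) for $g=q_0$, $h=q_1$ and $z=-u$, this proves (b). ∎

## 4. Two supplements

The proof of the theorem is complete. Rieder also quotes from earlier work the asymptotic uniqueness of the optimal test and its optimality over full neighborhoods. The same tools give short proofs of these.

### 4.1 Uniqueness

**Proposition 1.** *In case (b), every maximin test $\delta$ satisfies $P^n|\delta_n-\delta_n^*|\to0$.*

*Proof.* Let $F(x)=\Phi(\Phi^{-1}(x)+\Delta)$, with $F(0)=0$ and $F(1)=1$. Its derivative on $(0,1)$ is $\exp(-\Delta\Phi^{-1}(x)-\Delta^2/2)$, so $F$ is increasing and strictly concave on $[0,1]$. By (3), every test $\varphi$ satisfies $\overline\beta_\varphi(q_1)\le F(\overline\beta_\varphi(q_0))$.

Take any subsequence along which
$$
P_{n,q_0}^n\min(\delta_n,\delta_n^*)\to x,\qquad
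P_{n,q_0}^n\max(\delta_n,\delta_n^*)\to y .
$$
Apply the bound to these two tests, set to zero off the subsequence. Along the subsequence their sum is $\delta_n+\delta_n^*$. Hence $x+y\le2\alpha$ and
$$
2F(\alpha)\le F(x)+F(y)\le2F\bigl(\tfrac{x+y}2\bigr)\le2F(\alpha).
$$
Strict concavity forces $x=y$. So the test $|\delta-\delta^*|$ has limiting power $0$ at $q_0$. Letting $z\to-\infty$ in (3) shows that it has limiting power $0$ at every tangent. The constant sequence $P$ has tangent $0$. ∎

### 4.2 The robust tests

Let $(R_n)$ have tangent $\lambda$; in [1], $R_n=P_{\theta_0+\tau/\sqrt n}$ and $\lambda=\tau\Lambda$. Let $r_0,r_1>0$ and $r=r_0+r_1$. Take
$$
G_0=r_0B,\qquad G_1=\lambda+r_1B,
$$
where $B\subset H$ is one of the three convex sets below.

Suppose that $b_0,b_1\in B$ and $d=\lambda+r_1b_1-r_0b_0\ne0$, and that $b_0$ maximizes and $b_1$ minimizes $\langle d,\cdot\rangle$ on $B$. Then $\langle d,y\rangle\ge\|d\|^2$ for all $y\in G_1-G_0$, so $d$ has least norm. Part (b) then applies with $q_0=r_0b_0$ and $q_1=\lambda+r_1b_1$. This criterion verifies the pairs in [1, §8.3]. The clipping goes back to Huber [11].

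**Hellinger:** $B=\{\|g\|\le\sqrt8\}$, with $\sqrt8\,r<\|\lambda\|$. Take $b_0=-b_1=\sqrt8\,\lambda/\|\lambda\|$. Then $d$ is a positive multiple of $\lambda$, and the criterion is Cauchy–Schwarz.

**Total variation:** $B=\{P|g|\le2\}$, with $r<P\lambda_+$. By the intermediate value theorem, choose $a<0<c$ with $P(a-\lambda)_+=r=P(\lambda-c)_+$. Take
$$
b_0=-b_1=\frac{(\lambda-c)_+-(a-\lambda)_+}{r},\qquad d=(a\vee\lambda)\wedge c .
$$
For $g\in B$ we have $Pg_+=Pg_-\le1$, so $|\langle d,g\rangle|\le c-a=\langle d,b_0\rangle$.

**Contamination:** $B=\{g\ge-1\}$. Put $z=r_1-r_0$ and assume $r_0<P(\lambda-z)_+$, or equivalently $r_1<P(z-\lambda)_+$. Choose $a<z<c$ with $P(a-\lambda)_+=r_1$ and $P(\lambda-c)_+=r_0$. Take
$$
b_0=\frac{(\lambda-c)_+}{r_0}-1,\qquad b_1=\frac{(a-\lambda)_+}{r_1}-1,\qquad d=\bigl((a\vee\lambda)\wedge c\bigr)-z .
$$
For $g\in B$ the function $1+g$ is a probability density, so $\langle d,g\rangle=P[d(1+g)]\in[a-z,c-z]$. The two endpoints are attained at $b_1$ and $b_0$ respectively.

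In the last two cases, let $U(R,\varepsilon)$ be the corresponding full neighborhood:
$$
\{Q:\sup_A|Q(A)-R(A)|\le\varepsilon\}
\quad\text{or}\quad
\{(1-\varepsilon)R+\varepsilon M: M\text{ a probability}\}.
$$
For large $n$ put $U_{n,0}=U(P,r_0/\sqrt n)$ and $U_{n,1}=U(R_n,r_1/\sqrt n)$. Rieder obtains the following statement by appeal to [5].

**Proposition 2.** *Among tests with $\limsup_n\sup_{Q\in U_{n,0}}Q^n\delta_n\le\alpha$, the test $\delta^*$ maximizes $\liminf_n\inf_{Q\in U_{n,1}}Q^n\delta_n$. The maximum is $\Phi(\Delta-u)$.*

*Proof.* For bounded $g\in H$, (1) gives
$$
\sqrt n\,R_ng=\int g\,\sqrt n\bigl(\sqrt{dR_n}-\sqrt{dP}\bigr)\bigl(\sqrt{dR_n}+\sqrt{dP}\bigr)\to\langle g,\lambda\rangle .
$$

*Attainment.* This limit and the pointwise bounds on $d$ give
$$
\begin{aligned}
\sqrt n\,Q_nd&\le r_0\langle d,b_0\rangle=\Delta m &&\text{if }Q_n\in U_{n,0},\\
\liminf_n\sqrt n\,Q_nd&\ge\langle d,\lambda+r_1b_1\rangle=\Delta(m+\Delta)&&\text{if }Q_n\in U_{n,1}.
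\end{aligned}
$$
In both cases $Q_n\to P$ in total variation, so the $Q_n$-variance of the bounded function $f^*$ tends to $1$. By Lyapunov's central limit theorem, $S_n(f^*)-\sqrt n\,Q_nf^*$ tends in law to $N(0,1)$ under $Q_n^n$. The sequences $(Q_n)$ were arbitrary. So $\delta^*$ satisfies the level constraint, and its limiting minimum power is at least $\Phi(\Delta-u)$.

*Upper bound.* Let $g=tb$, where $b\in B$ is bounded and $0\le t<1$. Such $g$ are dense in $B$, because conditional expectations on finite partitions preserve $B$ and approximate in $L_2$. Define
$$
dQ_n=\bigl(1+r_1(g-R_ng)/\sqrt n\bigr)\,dR_n .
$$
For large $n$ these are probabilities, and they have tangent $\lambda+r_1g$. They eventually lie in $U_{n,1}$, since $R_n|g-R_ng|\to P|g|<2$ in the total variation case, and eventually $g-R_ng\ge-1$ in the contamination case. The same construction with $(P,r_0)$ gives laws in $U_{n,0}$ with tangent $r_0g$.

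By density and Step 1, any test satisfying the level constraint has $\overline\beta_\delta(q_0)\le\alpha$, and its limiting minimum power is at most $\overline\beta_\delta(q_1)$. By (b), this is at most $\Phi(\Delta-u)$. ∎
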